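\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\inn}{\mathrm{in}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Specification on every manifold of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed connected manifold of dimension at least three carries a $C^\infty$ flow, and hence a $C^\infty$ diffeomorphism, with the specification property. For flows the bound on the dimension is optimal. The diffeomorphisms can be arbitrarily $C^\infty$-close to the identity and can fix all points outside a set of arbitrarily small volume. As an application, the product of a transitive Anosov diffeomorphism with the identity of any such manifold is a $C^\infty$-limit of partially hyperbolic diffeomorphisms with specification.
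\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $(\varphi_T)_{T\in\R}$ be a continuous flow on a compact metric space. We say that it has \emph{specification at scale $\vep$} if there is $N>0$ such that, given bounded intervals $I_1,\dots,I_j\subset\R$ at mutual distance at least $N$ and points $x_1,\dots,x_j$, some point $x$ satisfies
\begin{equation}\label{spec}
d(\varphi_T(x),\varphi_T(x_i))\le\vep\qquad(T\in I_i,\ 1\le i\le j).
\end{equation}
No reparametrization of time is allowed. The flow has the \emph{specification property} if this holds at every scale. For a homeomorphism the definition is the same, with integer times. Bowen introduced the property and established it for mixing hyperbolic systems \cite{Bo71,Bo72}. It has since become one of the main tools for describing invariant measures \cite{DGS}.

A series of works indicates that, for smooth systems, specification is close to uniform hyperbolicity. Sakai, Sumi and Yamamoto \cite{SSY} showed that a diffeomorphism with $C^1$-robust specification is Anosov. The same conclusion holds for $C^1$-generic diffeomorphisms with specification \cite{MSY}, and there are versions for flows \cite{ASS}. Sumi, Varandas and Yamamoto found an obstruction that needs neither robustness nor genericity.

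\begin{thm}[\cite{SVY}]\label{svy}
Let $f$ be a diffeomorphism with a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$. If $f$ has hyperbolic periodic points $p,q$ with $\dim E^u=\dim W^u(p)<\dim W^u(q)$, then $f$ does not have the specification property.
\end{thm}

They also showed that no Lorenz attractor has specification \cite{SVY2}. The smooth examples known to us point in the same direction. They are mixing Anosov systems, some systems with isometric center such as time-one maps of mixing Anosov flows and certain toral automorphisms \cite{L}, smooth models of pseudo-Anosov maps \cite{GK}, and products and factors of these. Each comes from a hyperbolic or partially hyperbolic structure on the whole manifold, possibly with singularities.

This raises the question of whether smoothness and specification alone force such a structure, or at least restrict the topology of the manifold. For homeomorphisms there is no restriction: Guih\'eneuf and Lefeuvre \cite{GL} proved that specification is generic among conservative homeomorphisms in dimension at least two. Their perturbations are only $C^0$-small, and by \cite{MSY} the analogous genericity fails in the space of $C^1$-diffeomorphisms. The smooth realization problem for the Bernoulli property was solved by Katok \cite{K} and by Brin, Feldman and Katok \cite{BFK}, with non-uniformly hyperbolic versions in \cite{DP,HPT}. Those constructions control almost every orbit, whereas specification concerns all orbits, with a uniform bound on the gaps.

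We solve the realization problem for specification. Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of dimension $n$. A vector field is \emph{flat} at a point if it vanishes there together with all its derivatives.

\begin{maintheorem}\label{main}
Let $n\ge3$, $1\le k\le n-2$ and $\xi>0$. Every $C^\infty$-neighborhood of the zero vector field on $M$ contains a $C^\infty$ vector field $X$ with the following properties.
\begin{enumerate}
\item The flow of $X$ has the specification property. Moreover, the point $x$ in \eqref{spec} can be taken on a hyperbolic periodic orbit with exactly $k$ expanding multipliers, having a period within $\vep$ of any prescribed number $P\ge N+\diam\bigcup_i I_i$.
\item $X$ is flat at each of its zeros, and $\vol\{X\ne0\}<\xi$.
\end{enumerate}
\end{maintheorem}

In particular, the manifolds that carry flows with specification are completely determined.

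\begin{maincorollary}\label{c1}
A closed connected manifold of positive dimension carries a $C^\infty$ flow with the specification property if and only if its dimension is at least three.
\end{maincorollary}

In discrete time we obtain examples with no global form of hyperbolicity.

\begin{maincorollary}\label{c2}
If $n\ge3$, the identity of $M$ is a $C^\infty$-limit of diffeomorphisms that have the specification property, admit no dominated splitting, and fix all points outside a set of arbitrarily small volume. Every positive number is the topological entropy of a $C^\infty$ diffeomorphism of $M$ with specification.
\end{maincorollary}

The last consequence concerns the setting of Theorem \ref{svy}. It shows that any manifold of dimension at least three occurs as the center leaf of a partially hyperbolic diffeomorphism with specification.

\begin{maincorollary}\label{c3}
Let $A$ be a transitive $C^\infty$ Anosov diffeomorphism of a closed connected manifold, and let $n\ge3$. Then $A\times\mathrm{id}_M$ is a $C^\infty$-limit of partially hyperbolic diffeomorphisms with center bundle $TM$ that have the specification property.
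\end{maincorollary}

These maps have no hyperbolic periodic points, so there is no conflict with Theorem \ref{svy}.

The field $X$ is a limit of fields supported on thickened horseshoes. At each stage we catch orbits that leak out of the horseshoe and lead them into a fine, very slow network that spreads over the rest of $M$. The main difficulty is that slowing down makes travel times very sensitive to initial conditions, while \eqref{spec} requires exact synchronization for arbitrarily long times. We borrow the flat slow-down from Katok \cite{K} and the scheme of successive approximations from Anosov and Katok \cite{AK}. Our blocks are special cases of the isolating blocks of Conley and Easton \cite{CE}, and are related to the hyperbolic plugs of \cite{BBY}. The gluing argument inside a block follows Bowen \cite{Bo72}. The proof of Theorem \ref{main} uses none of the results of these papers. It does not give volume-preserving or real-analytic examples, and we leave their existence open.

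\section{Proof of Theorem \ref{main}}

We first introduce the vector fields used in the approximation and prove three preliminary lemmas. We then state the key proposition and deduce the theorem from it.

\subsection{Blocks}
Write points of $\R^n$ as $(u,s,t)\in\R^k\times\R^{n-1-k}\times\R$. All balls are closed and have positive radius. A \emph{profile} of height $\ell$ is a $C^\infty$ function on a Euclidean space that equals $\ell$ on an \emph{inner ball}, vanishes outside a larger concentric \emph{outer ball}, and in between is a strictly decreasing function of the distance to the center. Two profiles $p(u)$, $q(s)$ of height $\ell$, with balls $U^\inn\subset U$ and $S^\inn\subset S$, define a \emph{cell}
\[
C=\{(u,s,t)\in U\times S\times[0,\ell]:\ \ell-q(s)\le t\le p(u)\}.
\]
Each section $t=\mathrm{const}$ is a product of two balls. The first shrinks and the second grows as $t$ increases. The \emph{bottom face} is $U\times S^\inn\times\{0\}$ and the \emph{top face} is $U^\inn\times S\times\{\ell\}$.

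\begin{defi}
A \emph{block} is a union $B\subset M$ of finitely many cells, at least two, each embedded by a chart defined on a neighborhood of it, together with a strongly connected directed graph on these cells. Arrows join distinct cells, and we require the following.
\begin{enumerate}
\item[(a)] Each arrow $C\to C'$ has a \emph{gluing disc}, near which the change of charts is $(u,s,t)\mapsto(Au,Ds,t-\ell)$ with $A,D$ similarities. Identifying coordinates by $A$ and $D$, we have $U'\subset\Int U^\inn$ and $S\subset\Int S'^{\,\inn}$, and the gluing disc is $U'\times S\times\{\ell\}$.
\item[(b)] The gluing discs are pairwise disjoint, and distinct cells meet only in them.
\end{enumerate}
\end{defi}

The fields $\partial_t$ fit together to a vector field $Y$ near $B$. The definition is symmetric under reversing $Y$ and exchanging $u$ and $s$.

A \emph{walk} is a path in the graph. Along a walk the balls $U$ are nested forwards and the balls $S$ are nested backwards, with radii decreasing geometrically. Hence each bi-infinite walk is followed by a unique $Y$-orbit, which crosses each of its cells from bottom to top. These orbits form a compact set $\Lambda(B)\subset\Int B$. A closed walk gives a periodic orbit whose return map expands $u$ and contracts $s$.

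For $x\in B$, let $\tau^+(x),\tau^-(x)\in[0,\infty]$ be the times for which the $Y$-orbit of $x$ stays in $B$ in the future and in the past. For $x=(u,s,t)\in C$ we have
\[
\tau^+(x)=p(u)+p'(u)+p''(u)+\dots-t,
\]
where the sum runs over the successive cells whose nested balls contain $u$. Thus in each cell $\tau^+$ is independent of $s$, and likewise $\tau^-$ is independent of $u$. A profile is flat on the boundary of its outer ball, so $\tau^\pm$ are continuous and, where finite, are locally restrictions of smooth functions. We have $\Int B=\{\tau^+>0,\ \tau^->0\}$. Each of the nested balls contains points that lie in none of the next ones, so the closed sets $\{\tau^\pm=\infty\}$ are nowhere dense.

\begin{lem}\label{compl}
The set $M\setminus B$ is connected and is dense in $M\setminus\Int B$. Sufficiently close points of $M\setminus B$ are joined in $M\setminus B$ by arcs of arbitrarily small diameter.
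\end{lem}

\begin{proof}
Let $x\in\partial B$. Take a small box $V$ around $x$ in a chart, much longer in $t$ than in $u$ and $s$. We claim that $V\setminus B$ is nonempty and connected. If only one of $\tau^\pm(x)$ vanishes, it is one side of the graph of a continuous function of $(u,s)$.

If both vanish, the top and bottom layers of $V$ miss $B$. Since $B$ meets each vertical segment of $V$ in an interval, possibly empty, each point of $V\setminus B$ is joined vertically to one of these layers. Some vertical segment misses $B$ entirely. Indeed, if $0<t<\ell$ at $x$, move $u$ and $s$ away from the centers of the profiles. If $x$ is in a top face, take $s\notin S$ and $u$ outside the balls $U'$ of the successors. The bottom face is symmetric. This proves the claim, and compactness gives the density and the last assertion.

The boundary of a cell is a sphere of dimension $n-1\ge2$. It remains connected after removing the interiors of its gluing discs, so $\partial B$ is connected. By the claim, exactly one component of $M\setminus B$ is adjacent to $\partial B$. Every component is adjacent to it because $M$ is connected.
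\end{proof}

A \emph{top port} of a cell is a disc $K\times S\times\{\ell\}$ that is disjoint from the gluing discs, where $K\subset\Int U^\inn$ is a ball. \emph{Bottom ports} $U\times E\times\{0\}$ are defined symmetrically.

\begin{lem}\label{conn}
Consider a union of cells satisfying \textup{(a)} and \textup{(b)}. Let $\Delta$ be a top port of $C$ and $\Delta'$ a bottom port of $C'$. Let $\Gamma$ be a smooth embedded arc that joins their interiors, is transverse to them, and otherwise avoids the cells. Then any neighborhood of $\Delta\cup\Gamma\cup\Delta'$ contains a new cell $\hat C$, of any prescribed height, with $C\to\hat C\to C'$ and gluing discs $\Delta,\Delta'$.
\end{lem}

\begin{proof}
Enlarge $\Delta$ slightly in the $s$-direction and $\Delta'$ slightly in the $u$-direction. Join the enlarged discs by an embedded $1$-handle $D^k\times D^{n-1-k}\times[0,\hat\ell]$, which shrinks to small size within thin collars of the discs and otherwise runs in a tubular neighborhood of $\Gamma$. By the disc theorem, its parametrization can be made to agree near both ends with the given charts, up to similarities in $u$ and $s$ and a translation in $t$. If the orientations do not match, reflect $u$ at one end. Take profiles with outer balls $D^k$, $D^{n-1-k}$ and with inner balls large enough for (a).
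\end{proof}

We call $\hat C$ a \emph{connector}.

\subsection{Block fields}
Fix a positively homogeneous smooth function $\mu$ of degree one on $(0,\infty)^2$ such that
\[
\min(a,b)\le\mu(a,b)\le2\min(a,b),\qquad \mu(a,b)=\mu(b,a)=a\ \text{ if }b\ge2a,
\]
and extend it continuously to infinite arguments. Put $m_B=\mu(\tau^+,\tau^-)$ on $\Int B$ and $m_B=0$ elsewhere. This is a continuous function $M\to[0,\infty]$. On $\{0<m_B\le1\}$ its derivatives of order $j$ are bounded by a constant times $m_B^{1-j}$.

Fix smooth functions $g,\chi:[0,\infty]\to[0,1]$ as follows. The function $g$ is flat at $0$, positive elsewhere, and equal to $1$ on $[1,\infty]$. The function $\chi$ is $0$ on $[0,1]$ and $1$ on $[2,\infty]$. By the bound on derivatives, $g(m_B/\eta)$ is $C^\infty$ on $M$ and flat outside $\Int B$, for every $\eta>0$.

A \emph{speed} on $B$ is a smooth function $\rho$ on $M$ that is positive on $\Int B$ and satisfies
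\[
\rho=c\,g(m_B/\eta)\quad\text{on }\{m_B\le\eta\}
\]
for some constants $c,\eta>0$. The smooth vector field $\rho Y$ on $M$ is a \emph{block field}.

\begin{lem}\label{change}
Let $\rho Y$ be a block field on $B$ and $\mathcal U$ a $C^\infty$-neighborhood of it. For every sufficiently small $\theta>0$ the following holds. Let $B'$ be a block and $\eta'>0$, and suppose that $Y'=Y$ and $m_{B'}\ge2\eta'$ on $\{m_B\ge\theta/2\}$. Then for all small $c'>0$,
\begin{equation}\label{newspeed}
\rho'=\chi(m_B/\theta)\,\rho+c'\bigl(1-\chi(m_B/\theta)\bigr)\,g(m_{B'}/\eta')
\end{equation}
is a speed on $B'$, with constants $c',\eta'$, and $\rho'Y'\in\mathcal U$.
\end{lem}

\begin{proof}
On $\{m_{B'}\le\eta'\}$ we have $\chi(m_B/\theta)=0$, so $\rho'$ is a speed. The difference $\rho'Y'-\rho Y$ is the sum of $-(1-\chi(m_B/\theta))\rho Y$ and $c'$ times a smooth field. The first term does not depend on $B'$. It tends to $0$ in $C^\infty$ as $\theta\to0$, because all derivatives of $\rho$ decay faster than any power of $m_B$.
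\end{proof}

The following proposition, proved in Section \ref{sec3}, is the heart of the paper.

\begin{prop}\label{key}
Let $X_0$ be a block field on $B_0$, $\mathcal U$ a $C^\infty$-neighborhood of $X_0$, $Q\subset\Int B_0$ a compact set, and $\vep>0$. There are a block $B'$ with $\vol(B'\setminus B_0)<\vep$, a block field $X'\in\mathcal U$ on $B'$ equal to $X_0$ on $Q$, and $\beta>0$, with the following property. Every smooth vector field $X$ such that
\begin{equation}\label{adm}
X=X'\ \text{ on }\{m_{B'}\ge\beta\},\qquad\|X-X'\|_{C^0}\le\beta,
\end{equation}
satisfies conclusion \textup{(1)} of Theorem \ref{main} at scale $\vep$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Embed a small cell in $M$, and join one of its top ports to one of its bottom ports by a thin connector. This gives a block $B^{(0)}$ of volume less than $\xi/2$. It carries a block field $X^{(0)}$ in the given neighborhood of zero. Put $Q_0=\emptyset$.

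Given $X^{(j-1)}$ and $Q_{j-1}$, Proposition \ref{key} with $\vep=2^{-j-1}\xi$ provides $B^{(j)}$, $X^{(j)}$ and $\beta_j$. Choose a compact set $Q_j\subset\Int B^{(j)}$ containing $Q_{j-1}$, the set $\{m_{B^{(j)}}\ge\beta_j\}$, and all points where $X^{(j)}$ or one of its derivatives of order at most $j$ has norm at least $1/j$.

We take the successive perturbations so small that $X^{(j)}$ converges in $C^\infty$ to a field $X$ in the given neighborhood, with $\|X-X^{(j)}\|_{C^0}\le\beta_j$ for all $j$. Since $X=X^{(j)}$ on $Q_j$, conclusion (1) holds at every scale. The field $X$ is nonzero on $\bigcup Q_j$ and flat at all other points. Finally, $\vol\bigcup Q_j\le\vol\bigcup B^{(j)}<\xi$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec3}

We construct two blocks $B_1$ and $B_2$, the second of which is $B'$. The exit times, the function $m$, the speed and its constants on $B_i$ are written $\tau_i^\pm$, $m_i$, $\rho_i$, $c_i$, $\eta_i$, and $X_i=\rho_iY$. We rescale the charts of $B_0$ so that all outer balls have radius one. We may assume that $\mathcal U$ lies in the $C^0$-ball of radius one about $X_0$.

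\emph{Constants implicit in $O(\cdot)$ depend only on $M$, $B_0$ and $\rho_0$.} We first choose $0<r<1$ so small that each of the finitely many quantities $O(r)$ below is less than $\min(1,\vep/100)$. By Lemma \ref{compl}, we may also require that points of $M\setminus B_0$ at distance $O(r)$ be joined in $M\setminus B_0$ by arcs of diameter less than $\vep/10$.

\subsection{Cutting steps into the block}
Fix $0<a<\min(r,1/10,\eta_0/2)$. Take $\theta_0<a/2$ as in Lemma \ref{change} for $X_0$, with $Q\subset\{m_0\ge2\theta_0\}$. Let $L_0$ be a Lipschitz constant for $1/\rho_0$ on $\{m_0\ge a\}$ in the charts of $B_0$. Choose $0<\delta_0\le r$ with $L_0\delta_0\le r$.

Let $\nu$ be a large integer. For a cell of $B_0$ of height $\ell$, put $t_i=i\ell/\nu$ and choose a smooth nondecreasing map $\Phi:[0,\ell]\to[0,\ell]$ such that:
\begin{itemize}
\item $\Phi$ is the identity near $0$ and $\ell$, and $t-\ell/\nu\le\Phi(t)\le t$;
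\item $\Phi$ equals $t_i$ on a nondegenerate interval for each $0<i<\nu$, and is strictly increasing elsewhere.
\end{itemize}
Replace the cell by $\nu$ \emph{slices}. The $i$-th slice, $0\le i<\nu$, is the cell in the layer $t_i\le t\le t_{i+1}$ whose profiles are the truncations to $[0,\ell/\nu]$ of $\Phi\circ p-t_i$ and $\Phi\circ q-(\ell-t_{i+1})$. The plateaus of $\Phi$ give the strict inclusions in (a) between consecutive slices, and the old gluing discs are unchanged. So the slices form a block $B_1\subset B_0$, on which we keep the charts of $B_0$.

Let $\kappa$ be the largest height of a slice. Points with $\tau_0^\pm>\kappa$ lie in $\Int B_1$, and
\begin{equation}\label{tau}
\tau_0^\pm-\kappa\le\tau_1^\pm\le\tau_0^\pm\quad\text{on }B_1.
\end{equation}
An orbit that leaves $B_1$ does not return to it before leaving $B_0$. We take $\nu$ so large that $\kappa<\theta_0/4$, and that the inner and outer radii of each profile of a slice differ by less than $\delta_0$. The latter is possible because the original profiles are strictly monotone between their two balls.

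Choose $\eta_1$ and then $c_1$ as in Lemma \ref{change}, so that \eqref{newspeed} defines $\rho_1$ with $X_1\in\mathcal U$. Next take $\theta_1<\eta_1$ as in that lemma for $X_1$. Let $L_1$ be a Lipschitz constant for $1/\rho_1$ on $\{m_0\ge\theta_0/2\}$ in the charts of $B_0$.

An orbit leaves $B_1$ in a given slice only if its $u$-coordinate lies in $U\setminus\bigcup\Int U'$, the union being over the successors. We can choose finitely many points of $\Int U^\inn\setminus\bigcup U'$ such that each of these values of $u$ is within $2\delta_0$ of one of them. Use these points as centers of top ports, and choose bottom ports symmetrically. We call all these the \emph{main ports}. Their balls have a common radius $\delta_1\le\delta_0$, so small that:
\begin{itemize}
\item the main ports are pairwise disjoint ports, and $L_1\delta_1\le r$;
\item $2\delta_1$ is smaller than the radius of every inner ball of $B_0$;
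\item points within chart distance $2\delta_1$ of $\{m_0\ge\theta_0\}$ lie in $\{m_0\ge\theta_0/2\}$.
\end{itemize}

\subsection{Adding the network}
We now add three kinds of \emph{new cells} to $B_1$.

\medskip\noindent\emph{Hubs.}
Choose $r'<r$ such that points of $M\setminus B_0$ at distance less than $4r'$ are joined in $M\setminus B_0$ by arcs of diameter less than $r$. Take a finite $r'$-dense subset of $M\setminus B_0$. Around each of its points put a tiny cell of height $1$ in $M\setminus B_0$, called a \emph{hub}.

Choose finitely many $r$-dense points in the interior of each main top port. From each of them, follow $Y$ until just after it has left $B_0$, and then go to a hub within $M\setminus B_0$. These \emph{access arcs} can be taken of diameter $O(r)$, and they meet $B_1$ only at their initial points. Do the same backwards from the main bottom ports.

\medskip\noindent\emph{Trees.}
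A main port may be large in one direction, so we contract it by many small moves. Let $K\times S\times\{\ell\}$ be a main top port of a slice $C$. In the chart of $C$ consider the \emph{slab}
\[
K\times S^+\times[\ell-2h,\ell+2h],
\]
where $h<r$ and $S^+$ is concentric with $S$, with radius larger by less than $r$. Define slabs around the main bottom ports symmetrically. We take the slabs so thin that each meets no other slab, no hub, no other slice, and no access arc except for the initial vertical pieces of its own.

Let $\mathcal P$ be a finite $r$-dense subset of $S^+$. Put $\alpha=r/4$, and choose an integer $d$ with $4(1-\alpha)^{d-1}<r$. For $b\in\mathcal P$, let $H_{b,t}$ be the homothety with center $b$ whose ratio decreases smoothly from $1$, for $t$ near $0$, to $1-\alpha$, for $t$ near $1$. Let $\psi:[0,1]\to[0,h/d]$ be an increasing diffeomorphism with slope one near both ends.

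For each word $w=b_1\dots b_j$ in $\mathcal P$ with $1\le j\le d$, take a cell $C_w$ of height $1$. Its \emph{generation} is $j$, and its \emph{parent} is $C_{b_1\dots b_{j-1}}$, or $C$ if $j=1$. The $u$-balls of cells with the same parent are chosen disjoint and in the interior of the parent's inner $u$-ball, and inside $K$. The $s$-balls of $C_w$ are concentric with $S$, lie in $S^+$, and contain the outer $s$-ball of the parent in their interior. We embed $C_w$ in the slab by
\[
(u,s,t)\longmapsto\Bigl(u,\ H_{b_j,t}\circ H_{b_{j-1},1}\circ\dots\circ H_{b_1,1}(s),\ \ell+\frac{(j-1)h}{d}+\psi(t)\Bigr).
\]
With an arrow from each parent to each child, (a) and (b) hold. This is an \emph{upper tree}. It has two properties.
\begin{enumerate}
\item[(T1)] An orbit segment within one cell of the tree has diameter $O(r)$, and so does each cell of generation $d$.
\item[(T2)] While an orbit runs through $C_{wb},C_{wbb},\dots$, its second coordinate in the slab does not move away from $b$.
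\end{enumerate}

We mark the following ports on the tree.
\begin{enumerate}
\item[(P1)] One top port in each cell of generation $d$.
\item[(P2)] In each $C_w$, finitely many disjoint bottom ports with $s$-balls of radius less than $r$. We choose them so that every point of the outer $s$-ball of $C_w$ that is not interior to the outer $s$-ball of the parent is within $O(r)$ of one of these balls.
\end{enumerate}

Each marked port has diameter $O(r)$, and it can be joined to a hub by an arc of diameter $O(r)$ that avoids the cells. From a port (P1), go up to height $\ell+3h/2$. From a port (P2), first step down slightly. There $s$ lies outside the parent, so we can move $u$, within $K$ and the parent's inner ball, to a value that belongs to no child. Then go up to height $\ell+3h/2$. In both cases, move horizontally to the nearest access arc and follow it.

Reversing time, we attach a \emph{lower tree}, with marked ports, to each main bottom port.

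\medskip\noindent\emph{Connectors.}
Take the arcs just described, one for each marked port. Add an arc of diameter $O(r)$ for each ordered pair of distinct hubs at distance less than $4r'$, and two small arcs from each hub to itself. Since $n\ge3$ and the hubs are tiny, we may make all these arcs embedded and disjoint, meeting the cells only in distinct ports at their ends. Lemma \ref{conn} turns them into disjoint connectors of diameter $O(r)$. They have height $1$, except for one connector from each hub to itself, which has height $\sqrt2$.

Following an arc in $M\setminus B_0$ from hub to hub, we obtain:
\begin{enumerate}
\item[(H)] Any two hubs are joined by a walk. If they are at distance $O(r)$, the walk can be taken within $\vep/5$ of either of them.
\end{enumerate}
Every cell can be reached from a hub and leads to a hub. Hence $B_1$ and the new cells form a block $B_2$. From now on $Y$ denotes the field of $B_2$, which agrees with the previous one on $B_1$. The slabs, hubs and connectors can have arbitrarily small volume, so we may assume $\vol(B_2\setminus B_0)<\vep$. New cells have height at least $1>10a$. Together with (T1), this gives
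\begin{equation}\label{short}
\text{every $Y$-segment in $B_2$ of length at most $10a$ has diameter $O(r)$.}
\end{equation}

Finally, choose $\eta_2<a$ and then $c_2$ as in Lemma \ref{change}, and define $\rho_2$ from $\rho_1$ by \eqref{newspeed} with $\theta=\theta_1$. Then $X_2\in\mathcal U$ and $X_2=X_0$ on $Q$. Put $\Lambda=\Lambda(B_2)$ and $G=\{m_2\ge\eta_2\}\supset\Lambda$. Formula \eqref{newspeed} gives the following facts on $G$.
\begin{enumerate}
\item[(S1)] In the new cells, $\rho_2=c_2$.
\item[(S2)] On $B_1\cap\{m_0\le2a\}$, $\rho_2$ is a function of the pair $(m_0,m_1)$. On $B_1\cap\{m_0\le\theta_0\}$ it is a function of $m_1$ alone.
\item[(S3)] On $\{m_0\ge\theta_0/2\}$ we have $\rho_2=\rho_1$, and on $\{m_0\ge a\}$ we have $\rho_2=\rho_0$.
\end{enumerate}

\subsection{Comparing orbits}
We write $\sigma$ for the parameter of $Y$-orbits. The flow of $X_2$ runs through a segment $x|_J$ in time $\int_Jd\sigma/\rho_2(x(\sigma))$. Two $Y$-orbits are \emph{parallel} on $J$ if for each $\sigma\in J$ they lie in the same cell and have the same $t$-coordinate. A \emph{chord} is a maximal $Y$-segment $x:[0,R]\to B_2$ with $10a<R<\infty$. A \emph{route} is a walk from a hub to a hub, run from the bottom of the first to the bottom of the last.

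\begin{lem}\label{compare}
The walk followed by a chord $x$ extends to a route $\omega(x)$, by at most $d+3$ cells at each end, with the following properties. Let $y$ be any orbit in $\Lambda$ that follows $\omega(x)$, parametrized so as to be parallel to $x$.
\begin{enumerate}
\item[(i)] We have $d(x(\sigma),y(\sigma))=O(r)$ on $[0,R]$. On the parts of the route before $0$ and after $R$, the orbit $y$ stays within $O(r)$ of $x(0)$ and $x(R)$, respectively.
\item[(ii)] For every interval $J\subset[5a,R-5a]$,
\begin{equation}\label{time}
\int_J\Bigl|\frac1{\rho_2(x(\sigma))}-\frac1{\rho_2(y(\sigma))}\Bigr|\,d\sigma=O(r).
\end{equation}
\end{enumerate}
Estimate \eqref{time} also holds, over the whole route, for any two parallel orbits in $\Lambda$ that follow the same route.
\end{lem}

\begin{proof}
We describe the extension after the last cell $C$ of the chord. The extension before the first cell is symmetric.
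\begin{itemize}
\item If $C$ is a slice, take a main top port whose center is within $2\delta_0$ of the $u$-coordinate of $x(R)$. Choose a letter $b$ within $r$ of the $s$-coordinate of $x(R)$. Continue through $C_b,C_{bb},\dots$ to generation $d$, and through the port (P1) to a hub.
\item If $C=C_w$ is in an upper tree, do the same with $C_{wb},C_{wbb},\dots$, where $b$ is within $r$ of the second slab coordinate of $x(R)$.
\item If $C$ is in a lower tree, go to a hub through a marked top port whose $u$-ball is within $O(r)$ of the $u$-coordinate of $x(R)$. It exists by the time reversal of (P2).
\item If $C$ is a hub, or a connector leading to a hub, stop at that hub.
\item If $C$ is a connector leading to an upper tree, continue as in the second case, with $b$ near the port. If it leads to a lower tree, it enters a cell of generation $d$. Leave that cell by any marked top port.
\end{itemize}

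\emph{Proof of \textup{(i)}.}
A \emph{passage} is a maximal parameter interval that $x$ spends in slices. Let $\Delta u,\Delta s$ be the differences of the coordinates of $x$ and $y$. At the end of a passage, $|\Delta u|\le2\delta_1$ if $x$ continues into a tree, and $|\Delta u|\le3\delta_0$ if the passage ends at $R$. Going backwards, $|\Delta u|$ is constant in each cell of $B_0$ and contracts by a definite factor from one such cell to the previous one. The symmetric statements hold for $\Delta s$. So $x$ and $y$ are $O(r)$-close during passages.

In an upper tree $|\Delta u|\le2\delta_1$, and $\Delta s$ is constant in the coordinates of the tree cells. It is $O(r)$ whether $x$ entered from the slice, entered through a port (P2), or started inside the tree. The homotheties do not increase distances, so $x$ and $y$ are $O(r)$-close there too. Lower trees are symmetric, and hubs and connectors have diameter $O(r)$. The assertion about the two extensions now follows from (T1) and (T2).

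\emph{Proof of \textup{(ii)}.}
The points $x(\sigma)$, $\sigma\in J$, lie in $G$. By (S1), only passages contribute to \eqref{time}. During a passage, let $z(\sigma)$ be the point of the same slice that has the $u$-coordinate of $x$, the $s$-coordinate of $y$, and their common $t$-coordinate. It has the forward exit times of $x$ and the backward exit times of $y$, so $z(\sigma)\in G$ for $\sigma\in J$. We estimate the integral of $|1/\rho_2(z)-1/\rho_2(y)|$. The comparison of $z$ with $x$ is the same argument with time reversed.

Consider first a passage after which $x$ continues into a tree. Then $z$ and $y$ leave $B_1$ through the same top face, so they have the same $\tau_1^+$. They also have the same $\tau_1^-$, and hence the same $m_1$. If both lie in $\{m_0\le\theta_0\}$, then $\rho_2(z)=\rho_2(y)$ by (S2). Otherwise both lie in $\{m_0\ge\theta_0/2\}$ by the choice of $\delta_1$, and (S3) applies. In either case
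\[
|1/\rho_2(z)-1/\rho_2(y)|\le L_1|\Delta u|.
\]
Number these passages in order, and let $e_i\le2\delta_1$ be the value of $|\Delta u|$ at the end of the $i$-th one. The integral of $|\Delta u|$ over it is $O(e_i)$. The outer $u$-ball of the first slice of the next passage has radius at least $2\delta_1$. Pulled back along the walk, it lies in a ball of radius $\delta_1$. Hence $e_i\le e_{i+1}/2$, and these passages contribute $O(L_1\sum e_i)=O(L_1\delta_1)=O(r)$ in total.

There remains at most one passage, which ends at $R$. For $\sigma\in J$ in this passage, $z$ and $y$ both have $\tau_1^+\ge5a$, and they have the same $\tau_0^-$ and the same $\tau_1^-$. If $\tau_1^-\ge a$, both lie in $\{m_0\ge a\}$, and (S3) gives
\[
|1/\rho_2(z)-1/\rho_2(y)|\le L_0|\Delta u|.
\]
If $\tau_1^-<a$, then $\tau_0^-<2a$ by \eqref{tau}. So at both points $m_0=\tau_0^-$ and $m_1=\tau_1^-$, and $\rho_2(z)=\rho_2(y)$ by (S2). This passage therefore contributes $O(L_0\delta_0)=O(r)$.

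For two orbits in $\Lambda$ following a common route, every passage is preceded and followed by a tree. The first part of the argument then gives the last assertion.
\end{proof}

Define the \emph{duration} $|\omega|$ of a route as the $X_2$-time that some chosen orbit in $\Lambda$ takes to run through it. By Lemma \ref{compare}, another choice changes the time taken by any part of $\omega$ by at most $D=O(r)$, \emph{however long the route is}. By (S1), the two loops at each hub have exact durations $2/c_2$ and $(1+\sqrt2)/c_2$, whose ratio is irrational.

\begin{lem}\label{schedule}
There is $T_*$ with the following property. Let $\omega_1,\dots,\omega_j$ be routes, each ending at the hub where the next one starts. Let $T_1,\dots,T_j$ be times with $T_{i+1}-T_i\ge|\omega_i|+T_*$. Then some $X_2$-orbit in $\Lambda$ starts $\omega_i$ at time $T_i+O(r)$ for each $i$, and runs around the loops of the common hub between $\omega_i$ and $\omega_{i+1}$. If $\omega_j=\omega_1$, the orbit can be taken periodic, with a period $T_j-T_1+O(r)$.
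\end{lem}

\begin{proof}
Every sufficiently large number is within $r$ of the total duration of some sequence of loops. We construct routes $\Omega_i$, starting with the empty route $\Omega_1$, such that every orbit in $\Lambda$ following $\Omega_i$ takes time within $D+r$ of $T_i-T_1$.

Given $\Omega_i$, we have $|\Omega_i\omega_i|=T_i-T_1+|\omega_i|+O(r)$. If $T_*$ is large, we can therefore append loops whose total duration is within $r$ of $T_{i+1}-T_1-|\Omega_i\omega_i|$. Call the result $\Omega_{i+1}$. It has the required property, because the loops have exact durations and the time taken by $\Omega_i\omega_i$ is within $D$ of $|\Omega_i\omega_i|$ for every orbit. Thus the errors do not accumulate.

Take any orbit in $\Lambda$ following $\Omega_j\omega_j$. If $\omega_j=\omega_1$, take the periodic orbit of the closed walk $\Omega_j$.
\end{proof}

\subsection{End of the proof}
Choose, for each pair of hubs, a route as in (H). Since $\rho_2$ is bounded below on $\Lambda$, there is a common bound $T^\circ$ for the durations of these routes, and for the time that an orbit in $\Lambda$ spends in a route $\omega(x)$ outside the parameter interval $[5a,R-5a]$. Put $W=4(2T^\circ+T_*+1)$.

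The field $X_2$ is Lipschitz and vanishes on $\{m_2=0\}$. By Gronwall's inequality, we can choose $0<\beta<a$ such that, for every $X$ satisfying \eqref{adm} with $X'=X_2$ and $B'=B_2$:
\begin{enumerate}
\item[(W)] If an $X$-orbit lies in $\{m_2\le\beta\}$ at time $T$, then during $[T-W,T+W]$ it stays in $\{m_2<a\}$ and within $r$ of a single point of $\{m_2=0\}$.
\end{enumerate}
Fix such a field $X$. It coincides with $X_2$ near $\Lambda$.

\medskip\noindent\emph{Step 1. Every bounded segment of an $X$-orbit is $\vep/2$-traced, without reparametrization, by an orbit in $\Lambda$.}

By continuity, it suffices to obtain $\vep/3$-tracing for a dense set of initial points. By Baire's theorem, we may therefore assume that the orbit $\gamma(T)$ avoids the closed nowhere dense sets $\{\tau_2^\pm=\infty\}$ at all rational times.

Call $T$ \emph{deep} if $m_2(\gamma(T))\le\beta$. On a component of the set of non-deep times, $\gamma$ is an $X_2$-orbit, and it runs along a maximal $Y$-segment in $B_2$ of finite length. If this segment is a chord $x$, then $\gamma$ runs through all of $x([5a,R-5a])$. We call the corresponding time interval \emph{active}. All other times are \emph{quiet}.

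At active times $m_2\ge5a$. Between two active intervals there is a deep time, so by (W) they are more than $2W$ apart. Moreover:
\begin{enumerate}
\item[(Q)] During an interval of quiet times of length at most $W$, the orbit $\gamma$ stays within $O(r)$ of one hub.
\end{enumerate}
Indeed, it stays within $O(r)$ of a point of $\{m_2=0\}$. This follows from (W) if the interval contains a deep time, and from \eqref{short} otherwise. Such a point is not in $\Int B_1$. It is therefore within $O(\kappa)$ of $M\setminus\Int B_0$, and hence within $O(r)$ of a hub.

We now schedule routes. To an active interval with chord $x$ we assign $\omega(x)$. We choose its starting time so that the orbit used to define $|\omega(x)|$ would reach the parameter $5a$ at the beginning of the active interval.

Divide each maximal quiet interval into pieces of lengths between $W/2$ and $W$. Assign to each division point $T$ a hub within $O(r)$ of $\gamma(T)$. At an endpoint of an active interval, use the corresponding end hub of $\omega(x)$, which is allowed by Lemma \ref{compare}(i) and \eqref{short}. By (Q), the two hubs at the ends of a piece are at distance $O(r)$. Schedule the route (H) between them to start at the midpoint of the piece.

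By the choice of $W$, these routes and times satisfy the hypotheses of Lemma \ref{schedule}. Apply that lemma to finitely many consecutive routes covering the given time segment, and let $y$ be the resulting orbit. During an active interval, Lemma \ref{compare} shows that $y$ and $\gamma$ pass through $O(r)$-close points at times that differ by $O(r)$. Since $\|X_2\|_{C^0}=O(1)$, they are $O(r)$-close at equal times. At quiet times, (Q), (H) and Lemma \ref{compare}(i) bound their distance by $\vep/5+O(r)<\vep/3$. This proves Step 1.

\medskip\noindent\emph{Step 2. Gluing segments in $\Lambda$.}

The distance between two parallel orbits in $\Lambda$ decays geometrically away from the ends of their common walk, and $1/\rho_2$ is Lipschitz on $\Lambda$. Hence there is $n_0$ such that, after discarding $n_0$ cells at each end of the common walk, the orbits are $r$-close and their times over any subinterval differ by at most $r$.

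Let orbit segments in $\Lambda$ be given on time intervals $I_1<\dots<I_j$. Extend the walk of each segment by $n_0$ cells of its own orbit at each end, and then by a bounded number of cells to a route $\omega_i$. Choose the starting time of $\omega_i$ so that its central part is run during $I_i$, up to an error $O(r)$.

Insert a route (H) from the end of each $\omega_i$ to the start of $\omega_{i+1}$. After $\omega_j$, insert a route (H) back to the start of $\omega_1$, and schedule $\omega_1$ again, at time $P$ after its first occurrence. All the added parts have bounded duration. So there is $N$, independent of the segments and of $j$, such that Lemma \ref{schedule} applies whenever the gaps are at least $N$ and $P\ge N+\diam\bigcup_iI_i$. It gives a periodic orbit in $\Lambda$, with a period $P+O(r)$, that $O(r)$-traces all the segments. This orbit is hyperbolic and has exactly $k$ expanding multipliers.

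\medskip
Given arbitrary segments of $X$-orbits, replace them by segments in $\Lambda$ using Step 1, and glue these using Step 2. The total error is at most $\vep/2+O(r)<\vep$. This proves Proposition \ref{key}. \qed

\section{Proofs of corollaries}

We use the standard fact that a homeomorphism with specification on a compact metric space with more than one point has positive topological entropy \cite{DGS}. Also, by \eqref{spec}, if a flow has specification, then so does $\varphi_T$ for every $T\ne0$.

\begin{proof}[Proof of Corollary \ref{c1}]
Existence in dimension at least three is Theorem \ref{main}. Continuous flows on the circle have zero topological entropy, and so do continuous flows on compact surfaces, by a theorem of Young \cite{Y}. Hence they do not have specification.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Let $\varphi$ be given by Theorem \ref{main}, with $\xi<\vol M$ as small as desired. The maps $\varphi_T$, $T>0$, have specification and converge to the identity in $C^\infty$ as $T\to0$. They fix every zero of $X$. At such a point $D\varphi_T$ is the identity because $X$ is flat, which rules out a dominated splitting. Finally, $h_{\rm top}(\varphi_T)=T\,h_{\rm top}(\varphi_1)$ and $0<h_{\rm top}(\varphi_1)<\infty$, so every positive value of the entropy occurs.
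\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
A transitive Anosov diffeomorphism of a connected manifold is mixing and has specification \cite{Bo71}. The property passes to products, by taking the larger of the two gaps. Hence $A\times\varphi_T$ has specification for every $T>0$. For small $T$ the splitting $E^s_A\oplus TM\oplus E^u_A$ is partially hyperbolic for this map, and $A\times\varphi_T\to A\times\mathrm{id}_M$ in $C^\infty$ as $T\to0$.
\end{proof}

\end{document}
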